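\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ho}{H^{\circ}}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\title{The Domino Problem and the Entropy of $\Z^2$-Subshifts\\ under General Horizontal Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
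\maketitle

\begin{abstract}
Fix a one-dimensional subshift $H$. Given a subshift of finite type $V$, can the plane be colored with all rows in $H$ and all columns in $V$? Aubrun, Esnay and Sablik determined when this problem is decidable, assuming that $H$ is nearest-neighbor. We settle it for every $H$ of finite type, and for every sofic $H$. The problem is solvable in polynomial time if the recurrent part of $H$ is preserved by a periodic reindexing of $\Z$, it is $\Pi_1$-complete otherwise, and an algorithm tells which case holds. We also determine the nearest-neighbor $H$ for which vertical rules alone realize every right-recursively enumerable number of $[0,h(H)]$ as an entropy.
\end{abstract}

\section*{Introduction}

The Domino Problem asks whether a subshift of finite type (SFT), given by its forbidden patterns, is nonempty. In dimension one this is a search for a cycle in a finite graph. In dimension two it is undecidable, and there are nonempty SFTs without any periodic configuration~\cite{Berger,Robinson}. The entropy shows the same contrast. It is computable in dimension one, whereas Hochman and Meyerovitch~\cite{HM} proved that in dimension two it can be any non-negative right-recursively enumerable ($\Pi_1$) number.

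Aubrun, Esnay and Sablik~\cite{AES,ES} introduced a family of problems lying between these two dimensions. For one-dimensional subshifts $H$ and $V$, let $X_{H,V}$ be the set of colorings of $\Z^2$ with rows in $H$ and columns in $V$. The problem $DP_I(H)$, for a fixed $H$, is to decide from an SFT $V$ whether $X_{H,V}\neq\emptyset$. For a \emph{nearest-neighbor} SFT $H$, they proved that it is decidable exactly when the graph of $H$ satisfies their condition D: its strongly connected components are all reflexive, or all symmetric, or all state-split cycles \cite[Theorem~5.2]{ES}. Their proof is a case analysis on the graph. General SFTs cannot be reduced to this case by recoding, because the decidability of $DP_I(H)$ is not a conjugacy invariant \cite[Section~5.2]{ES}. Other problems with a subshift as parameter have been studied since~\cite{CHP}, but we know of no classification of $DP_I(H)$ beyond nearest-neighbor constraints.

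Less is known about the set $\Ent(H)$ of the entropies of the nonempty $X_{H,V}$, with $V$ an SFT. Esnay and Sablik realize all of $[0,h(H)]\cap\Pi_1$ when rules of arbitrary shape may be added to $H$ \cite[Theorem~3.7]{ES}. With vertical rules only, they obtain a non-computable entropy when condition D fails and for certain reflexive graphs. When D fails, they expect all sufficiently small $\Pi_1$ numbers to be realized \cite[Section~6]{ES}.

In this article we replace the graph of $H$ by a monoid. Let $\Ho$ be the closure of the periodic points of $H$, and let $E$ be the set of maps $f\colon\Z\to\Z$ such that $(z_{f(i)})_{i\in\Z}\in\Ho$ for all $z\in\Ho$. We say that $H$ satisfies \emph{condition F} (for ``folding'') if $E$ contains a periodic map, and \emph{condition T} if $E$ contains only translations. Our results are the following.
\begin{itemize}
\item For every sofic $H$, the problem $DP_I(H)$ is solvable in polynomial time if $H$ satisfies condition F, and is $\Pi_1$-complete otherwise. Condition F fails exactly when some $X_{H,V}$ is nonempty and has no periodic configuration. Moreover, condition F is decidable (Theorem~\ref{th:main}).
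\item No such dichotomy holds for arbitrary subshifts $H$: every Turing degree occurs (Proposition~\ref{prop:degrees}).
\item For every SFT satisfying condition T, we have $\Ent(H)=[0,h(H)]\cap\Pi_1$ (Theorem~\ref{th:entropy}). For a nearest-neighbor $H$ this equality holds whenever the components are neither all symmetric nor all state-split cycles. In those two cases every element of $\Ent(H)$ is computable (Corollary~\ref{cor:entropy}).
\end{itemize}
For the remaining SFTs and sofic subshifts, we do not determine $\Ent(H)$.

The main step, in Section~\ref{sec:F}, is that when F fails, all maps of $E$ preserve some fixed distance $t$. The method comes from the work of Bodirsky, Dalmau, Martin, Mottet and Pinsker~\cite{BDMMP} and of Bodirsky, Martin and Mottet~\cite{BMM} on endomorphisms of structures of finite signature definable from the successor or the order of $\Z$. Our setting involves congruences and constraints of unbounded length, so we give a full proof. In Section~\ref{sec:simulation} we use this rigidity to pass information between columns at distance $t$. As in~\cite{AES,ES}, columns are first aligned and then made to carry tiles, but one construction covers all $H$. Sections~\ref{sec:DP} and~\ref{sec:entropy} treat the Domino Problem and the entropy.

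\section{Definitions}

Intervals of positions are intervals of integers, sizes are written as width $\times$ height, and logarithms are in base~$2$. We refer to~\cite{LM} for the basic facts on one-dimensional subshifts.

\subsection{Combined subshifts and roots}

Throughout, $H\subset\A^\Z$ is a nonempty subshift and $\La(H)$ is its language. For $V\subset\A^\Z$, the \emph{combined subshift} $X_{H,V}$ is the set of $x\in\A^{\Z^2}$ with all rows in $H$ and all columns in $V$. An input of $DP_I(H)$ is a finite list of forbidden words defining $V$. A configuration is \emph{periodic} if some nonzero translation fixes it.

Following~\cite{ES}, $X$ is an \emph{$(N,K)$th root} of $Y$ if $X$ is the disjoint union of the translates $\sigma^{(i,j)}Z$, $0\le i<N$, $0\le j<K$, of a clopen set $Z$ invariant under $N\Z\times K\Z$, and a homeomorphism $Z\to Y$ conjugates each $\sigma^{(aN,bK)}$ to $\sigma^{(a,b)}$.

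\subsection{Classical results}

The entropy $h(X)$ is the exponential growth rate, per site, of the number of patterns appearing in $X$ on large rectangles. We use the following facts.
\begin{itemize}
\item Every $\Z^2$-SFT is conjugate to a Wang shift. Nonemptiness of Wang shifts is $\Pi_1$-complete, and some nonempty Wang shift has no periodic configuration~\cite{Berger,Robinson}.
\item The entropies of nonempty $\Z^2$-SFTs are exactly the non-negative $\Pi_1$ numbers, that is, the non-negative limits of computable non-increasing sequences of rationals~\cite{HM}.
\item The entropy of a nonempty SFT is unchanged if one counts all square patterns that respect its local rules, whether or not they extend to a configuration~\cite{Friedland,HM}.
\end{itemize}

\subsection{Sofic subshifts as graphs}

Except in Section~\ref{subsec:beyond}, $H$ is \emph{sofic}: it is the set of labels of the bi-infinite paths in a finite directed graph with a vertex labeling $\lambda$. For an SFT we use a Rauzy graph, so that $\lambda$ induces a conjugacy. For a nearest-neighbor SFT the vertices are the letters.

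Let $\G$ be the disjoint union of the strongly connected components that contain a cycle, and let $\Ho\subset H$ be the subshift presented by $\G$. It is an SFT when $H$ is. From now on, paths are paths of $\G$. Let $p$ be the least common multiple of the periods of the components. By the cyclic decomposition of strongly connected graphs, there is $g\ge1$ with the following gluing property.
\begin{itemize}
\item[(G)] If $\pi(a),\pi(b)$ are vertices of a path $\pi$, and if $\ell\ge g$ satisfies $\ell\equiv b-a \pmod p$, then there is a path of length $\ell$ from $\pi(a)$ to $\pi(b)$. Here $b<a$ is allowed.
\end{itemize}

\begin{lemma}\label{lem:center}
$\Ho$ is the closure of the periodic points of $H$, and $h(\Ho)=h(H)$. Every nonempty subshift of $X_{H,V}$ meets $X_{\Ho,V}$. If $X_{H,V}\ne\emptyset$, then $h(X_{H,V})=h(X_{\Ho,V})$.
\end{lemma}

\begin{proof}
A path of the original graph changes component a bounded number of times. So a word outside $\La(\Ho)$ has boundedly many occurrences in each point of $H$. It is therefore absent from periodic points, and as a horizontal word it has measure zero for every invariant measure on $H$ or on $X_{H,V}$. Conversely, every finite path of $\G$ extends to a cycle. The remaining claims follow from the existence of invariant measures and the variational principle.
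\end{proof}

\section{The condition F}\label{sec:F}

\subsection{Admissible maps}

\begin{definition}
Let $I\subset\Z$ be an interval. A map $f\colon I\to\Z$ is \emph{admissible} if, for every $z\in\Ho$, the sequence $z\circ f=(z_{f(i)})_{i\in I}$ extends to a point of $\Ho$. Let $E$ be the set of admissible maps defined on $\Z$. We say that $H$ satisfies \emph{condition F} if $E$ contains a periodic map, and \emph{condition T} if $E$ contains only translations.
\end{definition}

The set $E$ contains the translations and is closed under composition. A map belongs to $E$ if and only if its restrictions to finite intervals are admissible.

\begin{example}\label{ex}
For a set $P$ of three integers, let $H_P$ be the binary SFT in which no translate of $P$ is filled with $1$s. Its periodic points are dense. Testing on points with at most three $1$s shows that $f\in E$ if and only if $f$ maps each translate of $P$ onto a translate of $P$.

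For $P=\{0,1,2\}$, the map $i\mapsto i\bmod 3$ is in $E$, so F holds.

For $P=\{0,1,3\}$, any two integers at distance at most $3$ lie in a translate of $P$. So $f\in E$ maps each $[i,i+3]$ bijectively onto an interval $[j_i,j_i+3]$, with $f(i+2)=j_i+2$. Consecutive intervals share three points, hence $f(i)=\pm i+c$. Since $P$ is not symmetric, T holds.

For $P=\{0,2,6\}$, it follows that $E$ consists of the maps translating the even and the odd integers independently. Neither condition holds.
\end{example}

The goal of this section is the following result.

\begin{theorem}\label{th:rigid}
A sofic subshift $H$ fails condition F if and only if there are $n\ge t\ge1$ such that every admissible $f\colon[-n,n]\to\Z$ satisfies
\begin{equation}\label{R}
f(t)-f(0)=f(0)-f(-t)\in\{t,-t\}.\tag{R}
\end{equation}
\end{theorem}

\subsection{Technical lemmas}

\begin{lemma}\label{lem:cluster}
Let $f$ be admissible on a finite interval $I$. Let $c\colon I\to p\Z$ satisfy $c(i)=c(j)$ whenever $|f(i)-f(j)|<g$. Then $f+c$ is admissible.
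\end{lemma}

\begin{proof}
Cut $f(I)$ into clusters at the gaps of length at least $g$. On the preimage of a cluster $C$, the map $c$ has a constant value $c_C$. Let $z\in\Ho$ be the label of a path $\pi$. By (G), some bi-infinite path agrees with $\pi(\cdot+c_C)$ on the interval spanned by $C$, for every $C$. Its label $z'$ satisfies $z\circ(f+c)=z'\circ f\in\La(\Ho)$.
\end{proof}

A \emph{splitting} is a pair $(f,\sim)$, where $\sim$ is an equivalence relation on $\Z$ and $f+c\in E$ for every $c\colon\Z\to p\Z$ that is constant on each class. The identity, with a single class, is a splitting.

\begin{lemma}\label{lem:limit}
For each $n$, let $f_n$ be admissible on $[-n,n]$. There is a splitting $(f,\sim)$ such that, along a subsequence, $f_n(i)-f_n(j)$ is eventually equal to $f(i)-f(j)$ if $i\sim j$, and $|f_n(i)-f_n(j)|\to\infty$ if $i\not\sim j$.
\end{lemma}

\begin{proof}
By diagonal extraction, assume that each residue $f_n(i)\bmod p$ is eventually constant, and that each difference $f_n(i)-f_n(j)$ is eventually constant or tends to infinity in absolute value. The first alternative defines $\sim$. Choose $f$ with the limiting residues, and with the limiting differences inside each class. Let $c\colon\Z\to p\Z$ be constant on classes, and let $I$ be a finite interval. For large $n$, Lemma~\ref{lem:cluster} applies to $f_n$ and $f+c-f_n$ on $I$. So $f+c$ is admissible on $I$.
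\end{proof}

\begin{lemma}\label{lem:finite}
If some map of $E$ has finite range, then $H$ satisfies condition F.
\end{lemma}

\begin{proof}
Let $B$ be that range. The set $E\cap B^\Z$ is the intersection of the sofic subshifts $\{f\in B^\Z: u\circ f\in\Ho\}$, where $u$ runs over the finitely many restrictions to $B$ of points of $\Ho$. It is a nonempty sofic subshift, so it has a periodic point.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rigid}}

If \eqref{R} holds, every $f\in E$ satisfies $|f(kt)-f(0)|=kt$ for all $k\geq 0$, so F fails. Conversely, assume that F fails. Call a finite set \emph{incompressible} if every map of $E$ is injective on it.

\medskip\noindent\textbf{Step 1: there are arbitrarily large incompressible sets.}
Suppose they all have at most $k$ elements. Choose $f_n\in E$ minimizing the size of $f_n([-n,n])$. This image is incompressible, so it has at most $k$ elements. Apply Lemma~\ref{lem:limit}. Among any $k+1$ integers, two have the same image under infinitely many maps of the subsequence, hence under the limit $f$. So $f$ has finite range, contradicting Lemma~\ref{lem:finite}.

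If $U$ is a fiber of a map $G\in E$ and $S$ is incompressible, the sets $U-s$, $s\in S$, are disjoint. So every fiber of $G$ has density zero. Consequently:
\begin{equation}\label{avoid}
\text{for $G\in E$ and finite $P,B\subset\Z$, there is $c\in p\Z$ with } G(P+c)\cap B=\emptyset.
\end{equation}

\medskip\noindent\textbf{Step 2: some distance cannot be stretched indefinitely.}
Put
\[
\Lambda(s)=\sup\{|f(i+s)-f(i)| : f\in E,\ i\in\Z\},
\]
and suppose that $\Lambda(s)=\infty$ for all $s\ne0$. Take an incompressible set $S$ of size $p+1$, and a splitting $(f,\sim)$ for which $S$ meets as many classes as possible. There are $a\neq b$ in $S$ with $f(a)\equiv f(b)\pmod p$. We have $a\sim b$, since otherwise some $f+c\in E$ would identify them.

As $f(a)\ne f(b)$, there are $G_n\in E$ with $|G_n(f(a))-G_n(f(b))|\ge n$. Define $c_n\colon\Z\to p\Z$, constant on classes, as follows. It is zero on the class of $a$ and on the classes that miss $S$. On the other classes choose its values one at a time, using \eqref{avoid}, so that $G_n\circ(f+c_n)$ sends inequivalent points of $S$ to points at distance at least $n$. Apply Lemma~\ref{lem:limit} to the maps $G_n\circ(f+c_n)\in E$. The resulting splitting separates all the pairs of $S$ separated by $\sim$, and also $a$ from $b$. This contradicts maximality.

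\medskip\noindent\textbf{Step 3: some distance is preserved.}
This step follows \cite[Section~3]{BDMMP}. The function $\Lambda$ is even and subadditive. By Step~2, the set where it is finite is a group $q\Z$ with $q\ge1$. Composing maps of $E$ gives
\begin{equation}\label{comp}
\Lambda\bigl(f(i+s)-f(i)\bigr)\le\Lambda(s)\qquad(f\in E).
\end{equation}
So maps of $E$ preserve congruence modulo $q$. Let $t=\Lambda(q)\ge q$. This supremum is attained, so \eqref{comp} gives $t\in q\Z$ and $\Lambda(t)\le t$.

We claim that some $s\in q\Z$ satisfies
\[
d:=\min_{f\in E}|f(s)-f(0)|>t.
\]
Suppose not, and let $C$ be the maximum of $\Lambda$ on $q\Z\cap[-t,t]$. By Step~1 there is an incompressible set $S$, with $|S|>C+1$, inside one class modulo $q$. Treat the pairs of $S$ in turn, each time composing with a map of $E$ that brings the images of the current pair within distance $t$. Once treated, a pair stays within distance $C$. We end with an injective image of $S$ of diameter at most $C$, which is impossible.

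We have $d\in q\Z$, and by composition $|f(i+d)-f(i)|\ge d$ for all $f\in E$ and all $i$. Fix $f\in E$. Replacing $i$ by $i+q$ changes $f(i+d)-f(i)$ by at most $2t<2d$. So this difference has a constant sign $\theta$ on each class modulo $q$, and $\theta\,(f(i+dt)-f(i))\ge dt$. But $f(i+dt)-f(i)$ is also a sum of $d$ increments over the distance $t$, each at most $t$ in absolute value. They all equal $\theta t$. Hence every $f\in E$ satisfies \eqref{R}.

\medskip\noindent\textbf{Step 4: a finite window suffices.}
Suppose that for each $n\ge t$ some admissible $f_n$ on $[-n,n]$ violates \eqref{R}. Let $(f,\sim)$ be given by Lemma~\ref{lem:limit}. All the maps $f+c$ of this splitting satisfy \eqref{R}, so $-t\sim0\sim t$. Then $f_n$ eventually has the same differences as $f$ on these three points, a contradiction.\qed

\subsection{Some consequences}

\begin{proposition}\label{prop:decide}
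Given a presentation of a sofic subshift, one can decide whether it satisfies condition F.
\end{proposition}

\begin{proof}
One can test whether a given periodic map $f$ is in $E$, since $z\circ f$ ranges over a computable finite set of periodic sequences. So F is semi-decidable.

Admissibility on a finite interval is decidable too. Fix $t$ and $n$, and put $L=\max(g,t)$. By Lemma~\ref{lem:cluster}, each gap longer than $L+p$ between consecutive values of an admissible map can be shortened to a length in $(L,L+p]$. This does not affect the truth of \eqref{R}. Up to translation, only finitely many maps remain to be tested. So the failure of F is semi-decidable, by Theorem~\ref{th:rigid}.
\end{proof}

Now let $H$ be nearest-neighbor. A component of $\G$ is \emph{reflexive} if each vertex has a loop, \emph{symmetric} if each edge can be reversed, and a \emph{state-split cycle} if each vertex has an edge to every vertex of the next cyclic class. Put
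\[
\Delta=\{d\in\Z : (z_0,z_d)\text{ is an edge of $\G$ for all }z\in\Ho\}.
\]
Then $E$ is the set of maps whose increments $f(i+1)-f(i)$ all lie in $\Delta$, and $1\in\Delta$. All components are reflexive if and only if $0\in\Delta$, and all are symmetric if and only if $-1\in\Delta$.

\begin{proposition}\label{prop:nn}
Let $H$ be nearest-neighbor. Either all components are state-split cycles, or $\Delta\subset\{-1,0,1\}$. Condition F is equivalent to condition D, and condition T to its negation.
\end{proposition}

\begin{proof}
Composing maps $i\mapsto di$ shows that $\Delta$ is closed under multiplication. If $\Delta\not\subset\{-1,0,1\}$, it therefore contains some $d\ge g$. Comparing cyclic classes gives $d\equiv1\pmod p$, and Lemma~\ref{lem:cluster} gives $1+p\Z\subset\Delta$. Any vertex is joined to any vertex of the next class by a path whose length is in $1+p\Z$, hence by an edge.

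In the reflexive, symmetric and state-split cases, $E$ contains respectively $i\mapsto0$, $i\mapsto i\bmod2$ and $i\mapsto i\bmod p$. In all other cases $\Delta=\{1\}$.
\end{proof}

\section{Theorem of simulation under horizontal constraints}\label{sec:simulation}

\begin{theorem}\label{th:sim}
Let $H$ be a sofic subshift that fails condition F. From a Wang shift $Y$ one can compute an SFT $V\subset\A^\Z$ such that:
\begin{itemize}
\item $X_{H,V}$ is nonempty if and only if $Y$ is;
\item if $X_{H,V}$ has a periodic configuration, so does $Y$.
\end{itemize}
If $H$ is an SFT satisfying condition T, one can moreover make $X_{\Ho,V}$ a root of $Y$.
\end{theorem}

\subsection{Generic construction}\label{subsec:generic}

In this subsection we only assume that some point of $\Ho$ is not $p$-periodic. This holds when F fails, since otherwise $i\mapsto i\bmod p$ is in $E$. The parameters are an integer $m\ge2$, a multiple $N>4g$ of $p$, and a finite alphabet $\B$.

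A \emph{state} is a triple $\xi=(\varphi,\alpha,\beta)\in[0,N)\times\B^2$, and $\varphi$ is its \emph{phase}. We write $\xi[\varphi]=\beta$ and $\xi[\varphi+N]=\alpha$. The \emph{trajectory} of $y\in\B^\Z$ is the sequence of states $\xi_{aN+\varphi}=(\varphi,y_{a-1},y_a)$. Thus each symbol is carried for $2N$ steps:
\[
\xi_{aN+s}[s]=y_a\qquad(0\le s<2N).
\]
A \emph{track} is a map from states to $\A$ that sends every trajectory to a point of $\Ho$. A \emph{marker} is a track that depends only on the phase, that is, an $N$-periodic point of $\Ho$. The finite set $\Sigma$ of tracks can be computed, because inclusion of sofic subshifts is decidable.

\begin{lemma}\label{lem:switch}
Let $e\in\Z$ and $\alpha\in\B$. Let $\pi,\pi'$ be paths indexed by $[e,e+N-g]$, with the same endpoints and with the same labels at all indices outside $[0,2N)$. There is a track $\rho$ such that, for $s\in[e,e+N-g]$ and every state $\xi$ of phase $s\bmod N$,
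\[
\rho(\xi)=\begin{cases}\lambda(\pi'(s))&\text{if $0\le s<2N$ and $\xi[s]=\alpha$,}\\ \lambda(\pi(s))&\text{otherwise.}\end{cases}
\]
If $\pi=\pi'$, it can be taken to be a marker.
\end{lemma}

\begin{proof}
By (G), one path of length $g$ closes both $\pi$ and $\pi'$ into cycles of length $N$. Use its labels for the remaining phases. On the interval $aN+[e,e+N)$, the image of the trajectory of $y$ is the label of the second cycle if $y_a=\alpha$, and of the first otherwise. Both cycles start at $\pi(e)$, so the image is in $\Ho$.
\end{proof}

\begin{lemma}\label{lem:separate}
Any two distinct states are separated by a track. For any states $\xi,\xi'$, there are markers $\rho,\rho'$ with $\rho(\xi)\ne\rho'(\xi')$.
\end{lemma}

\begin{proof}
Take a bi-infinite path $\pi$ with $\lambda(\pi(0))\ne\lambda(\pi(p))$. By (G) there is a path $\pi'$ equal to $\pi$ outside $(-g,g)$, with $\pi'(0)=\pi(p)$. Their labels differ on a nonempty set $P\subset(-g,g)$.

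Restrict both paths to $[-g,N-2g]$ and close them as above. This gives two $N$-periodic points that differ exactly on $P+N\Z$. That set has a gap longer than $N/2$, so for each $d\notin N\Z$ one of the two points is not $d$-periodic. Its translates separate any two phases that differ by $d$. They also take at least two values at each phase, which proves the second claim.

Finally let $\xi,\xi'$ have the same phase, with $\xi[s]\ne\xi'[s]$. Translate the paths so that $\min P=s$ if $s<N$, and $\max P=s$ otherwise. Then $P\subset[0,2N)$, and we apply Lemma~\ref{lem:switch} with $\alpha=\xi[s]$.
\end{proof}

We now stack the tracks vertically. The symbol $*$ denotes an unconstrained row; such rows are needed only in Section~\ref{sec:entropy}.

\begin{definition}
A \emph{layout} is a map $w\colon\Z/K\Z\to\Sigma\cup\{*\}$ with the following property. For all $k\le m$, all distinct $o_1,\dots,o_k\in\Z/K\Z$ and all $\rho_1,\dots,\rho_k\in\Sigma$, some $r$ satisfies $w(r-o_l)=\rho_l$ for $1\le l\le k$.
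\end{definition}

\begin{lemma}\label{lem:layout}
For $0<\varepsilon\le1$, there is a layout with at least $(1-\varepsilon)K$ stars. Replacing stars by tracks in a layout gives a layout.
\end{lemma}

\begin{proof}
Choose the values of $w$ independently, giving probability $\gamma=\varepsilon/(2|\Sigma|)$ to each track and $1-\varepsilon/2$ to the star. For a given requirement, a greedy choice gives at least $K/m^2$ values of $r$ whose sets $\{r-o_1,\dots,r-o_k\}$ are disjoint. So the requirement fails with probability at most $(1-\gamma^m)^{K/m^2}$. There are at most $m(K|\Sigma|)^m$ requirements. By the union bound and the law of large numbers, $w$ is as required with probability tending to $1$ as $K\to\infty$. The second claim is clear.
\end{proof}

Let $Y\subset\B^{\Z^2}$ be an SFT \emph{of width two}: there is a one-dimensional SFT $\Omega\subset(\B^2)^\Z$ such that $y\in Y$ if and only if each pair of adjacent columns of $y$ lies in $\Omega$. Wang shifts have this form. Fix a layout $w$, which can be found by exhaustive search.

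Let $V$ be the set of $v\in\A^\Z$ for which there are an \emph{offset} $o\in[0,K)$, a \emph{phase} $\varphi\in[0,N)$ and a sequence $(\alpha_j,\beta_j)_{j\in\Z}\in\Omega$ such that
\[
v_{o+jK+r}=w(r)(\varphi,\alpha_j,\beta_j)\qquad\text{whenever $0\le r<K$ and $w(r)\ne*$.}
\]
The interval $o+jK+[0,K)$ is the $j$th \emph{block} of $v$, and $(\varphi,\alpha_j,\beta_j)$ is its state.

Any $K$ consecutive symbols determine the offset. Indeed, given two readings with different offsets, take markers with different values at their respective phases. The layout has a height where the two readings use these markers, so they disagree there. Next, each block determines its state, because every track occurs in it. So the readings of long overlapping windows are compatible. If the forbidden words of $\Omega$ have length at most $\ell$, then $V$ is an SFT defined by a computable list of words of length $(\ell+3)K$.

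An \emph{encoding} of $y\in Y$ is a configuration whose row $jK+r$, for $0\le r<K$, is the image under $w(r)$ of the trajectory of row $j$ of $y$. If $w(r)=*$, that row is any point of $\Ho$. Encodings belong to $X_{\Ho,V}$.

For an arbitrary $x\in X_{\Ho,V}$, let $o_i$ and $\varphi_i$ be the offset and phase of column $i$, and let $\xi_{i,j}$ be the state of its $j$th block.

\begin{lemma}\label{lem:test}
Let $I\ni0$ be an interval with $|I|\le m$, and let $j\in\Z$. Choose a track $\rho_o$ for each offset $o$, with $\rho_o$ a marker if $o\ne o_0$. Then $(\rho_{o_i}(\xi_{i,j}))_{i\in I}\in\La(\Ho)$.
\end{lemma}

\begin{proof}
There is a height $r$ in the $j$th block of column $0$ with $w(r-o_i)=\rho_{o_i}$ for all $i\in I$. At that height, the columns of offset $o_0$ are in their $j$th block, and the symbols of the others depend only on their phases. So the word occurs in row $r$ of $x$.
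\end{proof}

\subsection{Alignment and transmission}

Put $\delta=2gm$ and assume $N\ge\delta$. Given $x$ and $I$ as above, call an integer \emph{clear} if it is at distance at least $g$ from $\{\varphi_i:i\in I\}+N\Z$. At most $m(2g-1)$ residues modulo $N$ are not clear, so any $\delta$ consecutive integers include a clear one. If $e$ is clear, each $\varphi_i$, $i\in I$, has a representative modulo $N$
\[
s_i\in[e+g,e+N-g].
\]

\begin{lemma}\label{lem:align}
For every choice of integers $c_o\in p\Z$, the map $f(i)=s_i+c_{o_i}$ is admissible on $I$.
\end{lemma}

\begin{proof}
Let $z\in\Ho$ be the label of $\pi$. Lemma~\ref{lem:switch}, with both paths equal to $\pi(\cdot+c_o)$, gives markers $\rho_o$ such that $\rho_{o_i}(\xi_{i,0})=z_{f(i)}$. Apply Lemma~\ref{lem:test}.
\end{proof}

Assume now that F fails, and take $t,n$ from Theorem~\ref{th:rigid}. Choose $m\ge2n+1$ and $N\ge2\delta+t+g$.

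\begin{proposition}\label{prop:decode}
For every $x\in X_{\Ho,V}$ there are $\theta\in\{1,-1\}$ and $y\in Y$ with the following properties. For all $k\in\Z$, column $\theta kt$ has offset $o_0$ and phase $u_k\bmod N$, where $u_k=\varphi_0+kt$. Moreover,
\begin{equation}\label{decode}
\xi_{\theta kt,j}[u_k-aN]=y_{a,j}\qquad\text{whenever }\delta\le u_k-aN\le2N-\delta.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Alignment.} Take $I=[-n,n]$. All the maps of Lemma~\ref{lem:align} satisfy \eqref{R}. As the $c_o$ are arbitrary, $o_{-t}=o_0=o_t$, and then $\varphi_t-\varphi_0\equiv\varphi_0-\varphi_{-t}\equiv\pm t\pmod N$. Applying this around every column of $t\Z$ gives $\theta$ and the claims on offsets and phases.

\emph{Transmission.} Fix $j$, and let $s\equiv\varphi_0\pmod N$ satisfy $\delta\le s$ and $s+t\le2N-\delta$. Put $\alpha=\xi_{0,j}[s]$. We show that $\xi_{\theta t,j}[s+t]=\alpha$.

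Choose clear integers $e\in[s-\delta,s)$ and $e'\in(s+t,s+t+\delta]$. Then $0\le e<e'\le2N$ and $e'\le e+N-g$. Define the $s_i$ using $e$. We have $s_0=s$ and $s_{\theta t}=s+t$, and each $s_i$ is in $[e+g,e'-g]$ or exceeds $e'$. Let
\[
U=\{i\in I : o_i=o_0,\ s_i<e',\ \xi_{i,j}[s_i]=\alpha\}.
\]
For $c\in p\Z$, put $f(i)=s_i+c$ if $i\in U$, and $f(i)=s_i$ otherwise.

Let $z\in\Ho$ be the label of $\pi$. By (G) there is a path $\pi'$ that equals $\pi$ at $e$ and on $[e',e+N-g]$, and equals $\pi(\cdot+c)$ on $[e+g,e'-g]$. Let $\rho_{o_0}$ be the track given by Lemma~\ref{lem:switch} for $\pi,\pi',\alpha$. For the other offsets use the marker given by $\pi$. Then $\rho_{o_i}(\xi_{i,j})=z_{f(i)}$ for all $i\in I$. By Lemma~\ref{lem:test}, $f$ is admissible. It therefore satisfies \eqref{R} for every $c$. Since $0\in U$, this forces $\theta t\in U$, as desired.

\emph{Decoding.} The same argument applies around every column of $t\Z$. So, in the stated range, the left side of \eqref{decode} does not depend on $k$, and we use it to define $y$. Since $N-2\delta\ge t$, for each $a$ some $k$ satisfies $\delta\le u_k-aN\le N-\delta$. The states of column $\theta kt$ are then $(u_k-aN,y_{a-1,j},y_{a,j})$. So columns $a-1$ and $a$ of $y$ form a point of $\Omega$, and $y\in Y$.
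\end{proof}

\subsection{Exact simulation under condition T}

Proposition~\ref{prop:decode} does not control a symbol near the two ends of the interval on which it is carried. Condition T lets us control it there too.

\begin{proposition}\label{prop:exact}
Let $H$ be an SFT satisfying condition T. There are $m$ and $N$ such that, for all $\B$, $w$ and $Y$, the subshift $X_{\Ho,V}$ is exactly the set of translates of encodings of points of $Y$.
\end{proposition}

\begin{proof}
We first find $z,z'\in\Ho$ that differ at finitely many sites, all non-negative, and such that
\begin{equation}\label{cut}
z_{(-\infty,0]}\,z'_{(0,\infty)}\notin\Ho.
\end{equation}
The map that fixes the non-positive integers and adds $p$ to the positive ones is not in $E$. So \eqref{cut} holds for some $z\in\Ho$ and $z'=(z_{i+p})_{i}$. This is witnessed by a finite word, so by (G) we can modify $z'$ to agree with $z$ outside a finite set. Put $z^k=z_{(-\infty,k]}z'_{(k,\infty)}$. It equals $z'$ for very negative $k$, so there is a least $k$ with $z^k\notin\Ho$. The pair $(z,z^{k-1})$, translated by $-k$, is as required.

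Symmetrically, there is a pair that differs at finitely many sites, all non-positive, with $z'_{(-\infty,0)}z_{[0,\infty)}\notin\Ho$. Since $\lambda$ induces a conjugacy, there is $R$ such that the two paths of each pair agree outside $(-R,R)$ and both forbidden words lie in $[-R,R]$.

By the argument of Step~4 in the proof of Theorem~\ref{th:rigid}, there is $n$ such that every admissible map on $[-n,n]$ satisfies $f(1)-f(0)=f(0)-f(-1)=1$. Take $m\ge2\max(n,R)+1$ and $N\ge2\delta+2R+g+1$. Proposition~\ref{prop:decode} then holds with $t=\theta=1$. After translating $x\in X_{\Ho,V}$, all offsets are $0$, we have $\varphi_i\equiv i$, and some $y\in Y$ satisfies
\[
\xi_{aN+s,j}[s]=y_{a,j}\qquad\text{for }\delta\le s\le2N-\delta.
\]

Fix $a,j$. Suppose that this equality fails for some $s\in[0,\delta)$, and take the largest such $s$. Put $\alpha=\xi_{aN+s,j}[s]$. Translate the pair \eqref{cut} by $s$, so that its differences lie in $[s,s+R)\subset[0,2N)$. Lemma~\ref{lem:switch}, with $e=s-R$, gives a track that follows $z$ on the symbol $\alpha$ and $z'$ otherwise. On the columns $aN+[s-R,s+R]$ this track displays the forbidden word, contradicting Lemma~\ref{lem:test}. The second pair deals in the same way with the least failing $s\in(2N-\delta,2N)$. So the equality holds for all $s\in[0,2N)$, and $x$ is an encoding of $y$.
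\end{proof}

\subsection{Proof of Theorem~\ref{th:sim}}

Fix $m,N$ as for Proposition~\ref{prop:decode}. Let $\B$ be the tile set of $Y$, and build $V$ from a layout without stars. If $Y\ne\emptyset$, encodings show that $X_{H,V}\ne\emptyset$. The converse follows from Lemma~\ref{lem:center} and Proposition~\ref{prop:decode}.

Suppose $X_{H,V}$ has a periodic configuration. By Lemma~\ref{lem:center}, its orbit closure contains a periodic $x\in X_{\Ho,V}$. Some nonzero period of $x$ has the form $(btN,b'K)$. Since a column determines its offset and its states, \eqref{decode} shows that $y$ has the nonzero period $(\theta bt,b')$.

For an SFT satisfying condition T, take $m,N$ from Proposition~\ref{prop:exact}. Each $y\in Y$ has exactly one encoding. The encodings form the clopen set $\{o_0=\varphi_0=0\}$ of $X_{\Ho,V}$, and the encoding map is a homeomorphism onto it. This makes $X_{\Ho,V}$ an $(N,K)$th root of $Y$.\qed

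\begin{remark}
The failure of F alone does not give roots. For $H=H_{\{0,2,6\}}$ of Example~\ref{ex}, the even and the odd columns of $X_{H,V}$ are two independent configurations of one subshift. If $X_{H,V}$ is infinite, the configurations whose columns come in equal adjacent pairs form a nonempty proper subshift. So $X_{H,V}$ is never a root of an infinite minimal SFT.
\end{remark}

\section{Consequences for periodicity and the Domino Problem}\label{sec:DP}

\subsection{Main result}

\begin{theorem}\label{th:main}
For a nonempty sofic subshift $H$, the following are equivalent:
\begin{enumerate}
\item $H$ satisfies condition F;
\item $DP_I(H)$ is decidable;
\item for every SFT $V$, the subshift $X_{H,V}$ is empty or has a periodic configuration;
\item for every SFT $V$, the subshift $X_{H,V}$ is empty or has a configuration with finite orbit.
\end{enumerate}
If they hold, $DP_I(H)$ is solvable in polynomial time. If they fail, it is $\Pi_1$-complete. One can decide from a presentation of $H$ whether they hold.
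\end{theorem}

\begin{proof}
Suppose that $f\in E$ is periodic. After a translation, its values lie in some interval $[0,\ell)$. Call \emph{strip} a coloring of $[0,\ell)\times\Z$ with rows in $\La(\Ho)$ and columns in $V$. If $X_{H,V}\ne\emptyset$, a strip exists by Lemma~\ref{lem:center}. Strips form a one-dimensional SFT, so if one exists then a vertically periodic one exists. Place its column $f(i)$ at position $i$, for all $i\in\Z$. Since $f\in E$, this gives a point of $X_{H,V}$, and its orbit is finite.

So (4) holds, and $X_{H,V}\neq\emptyset$ if and only if a strip exists. The pattern-matching automaton~\cite{AC} of the forbidden words yields, in polynomial time, a labeled graph presenting $V$. Take its $\ell$-fold product and keep only the labels in $\La(\Ho)$. A strip exists if and only if this graph has a cycle. As $\ell$ is fixed, the test takes polynomial time.

If F fails, Theorem~\ref{th:sim} reduces the nonemptiness of Wang shifts to $DP_I(H)$. Applied to a nonempty Wang shift without periodic configuration, it also shows that (3) fails. The problem $DP_I(H)$ is in $\Pi_1$ by compactness, since $\La(H)$ is decidable. The last claim is Proposition~\ref{prop:decide}.
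\end{proof}

By Proposition~\ref{prop:nn}, this contains \cite[Corollary~5.1 and Theorem~5.2]{ES}. By Example~\ref{ex}, on two letters the problem is decidable if $H$ forbids $111$, and undecidable if $H$ forbids $1101$ and $1111$.

\subsection{Horizontal constraints that are not sofic}\label{subsec:beyond}

\begin{proposition}\label{prop:degrees}
For every $J\subset\N$ there is a subshift $H\subset\{0,1,2\}^\Z$ such that $DP_I(H)$ is Turing equivalent to $J$.
\end{proposition}

\begin{proof}
Let $n_k=(k+3)!$, and let $O_k$ be the orbit of the periodic point $(120^{n_k-2})^\infty$. Let $H$ consist of the zero point, the orbit of $0^\infty120^\infty$, and the orbits $O_k$ for $k\in J$. This set is closed.

In $x\in X_{H,O_k}$, the conditions $x_{i,j}=1$, $x_{i,j+1}=2$ and $x_{i-1,j+1}=1$ are equivalent. So row $0$ equals column $0$, and $k\in J$. Conversely, if $k\in J$ and $z\in O_k$, then $x_{i,j}=z_{i+j}$ defines a point of $X_{H,O_k}$. As $O_k$ is an SFT, $J$ reduces to $DP_I(H)$.

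Now let $V$ have forbidden words of length at most $\ell$, and put $k=2\ell$. In $x\in X_{H,V}$, replace by zeros each row that is not in $O_0\cup\dots\cup O_k$, and call the result $x'$. Consider $\ell$ consecutive rows and the columns $i+an_k$, $0\le a\le2\ell$. Since $2\ell n_k<n_{k+1}$, each erased row had at most two nonzero symbols in these columns. So one of these columns is unchanged on the $\ell$ rows. As $x'$ has horizontal period $n_k$, its column $i$ has no forbidden word on these rows. Thus $x'\in X_{H,V}$. Nonemptiness is therefore equivalent to that of a one-dimensional SFT of strips of width $n_k$, which can be computed from $V$ and $J\cap[0,k]$.
\end{proof}

\section{Characterization of the possible entropies under vertical rules}\label{sec:entropy}

Recall that $\Ent(H)=\{h(X_{H,V}) : V\text{ is an SFT and }X_{H,V}\ne\emptyset\}$.

\subsection{Realization of all $\Pi_1$ numbers}

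\begin{theorem}\label{th:entropy}
Let $H$ be an SFT satisfying condition T, or a nearest-neighbor SFT with $\Delta=\{0,1\}$. Then
\[
\Ent(H)=[0,h(H)]\cap\Pi_1.
\]
\end{theorem}

As in \cite[Section~3]{ES}, a free zone supplies most of the entropy and a simulated SFT supplies the remainder. Here the free zone consists of the starred rows. The next lemma lets us fix the alphabet $\B$, and hence the layout, before the remainder is known.

\begin{lemma}\label{lem:alphabet}
Every $\Pi_1$ number $\eta$ with $0\le\eta<\log(|\B|-1)$ is the entropy of a nonempty SFT of width two over~$\B$.
\end{lemma}

\begin{proof}
Let $W$ be a nonempty Wang shift of entropy $\eta$, and let $N_W(a,b)$ be its number of $a\times b$ patterns. For large $\ell$ we have $N_W(\ell,\ell)\le(|\B|-1)^{\ell^2-1}$. Reserve a letter $\#\in\B$. Code the $\ell\times\ell$ patterns of $W$ injectively by vertical words of length $\ell^2$ that contain $\#$ exactly once, at the start. Let $Y$ consist of the configurations made of code words whose letters $\#$ fill entire rows, and in which adjacent code words represent matching patterns. It is an SFT of width two. Its number of $k\times k\ell^2$ patterns lies between $N_W(k\ell,k\ell)$ and $\ell^2N_W(k\ell,(k+1)\ell)$. Hence $h(Y)=\eta$.
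\end{proof}

\begin{lemma}\label{lem:count}
For $H$ as in Theorem~\ref{th:entropy}, there are $m$ and $N$ such that, for every $\B$, every layout of length $K$ with $\kappa$ stars, and every nonempty $Y$ of width two,
\[
h(X_{H,V})=\frac{\kappa}{K}\,h(H)+\frac{h(Y)}{NK}.
\]
\end{lemma}

\begin{proof}
We claim that in each $x\in X_{\Ho,V}$ all columns have the same offset, and that from one column to the next either all states stay the same or all advance by one step of a trajectory. Under condition T this follows from Proposition~\ref{prop:exact}.

Suppose $\Delta=\{0,1\}$. All vertices of $\G$ have loops, so $p=1$, and some edge $u\to v$ cannot be reversed. In particular Section~\ref{subsec:generic} applies. Take $m=2$ and $N>4g$. Lemma~\ref{lem:align} with $I=\{0,1\}$ gives $o_1=o_0$ and $\varphi_1\equiv\varphi_0+d$ with $d\in\{0,1\}$. Let $s\equiv\varphi_0$ with $0\le s\le s+d<2N$, and put $e=s-1$. Let $\pi$ stay at $u$ up to index $s+d$ and at $v$ afterwards. Let $\pi'$ be at $u$ at index $e$ and at $v$ afterwards. Apply Lemma~\ref{lem:switch} with $\alpha=\xi_{0,j}[s]$. If $\xi_{1,j}[s+d]\ne\alpha$, the resulting track displays the forbidden word $vu$. So $\xi_{1,j}[s+d]=\xi_{0,j}[s]$ for all such $s$ and all $j$, which is the claim.

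Consequently a $kN\times kK$ pattern of $X_{\Ho,V}$ is determined by:
\begin{itemize}
\item the offset, the first phase and the set of advancing steps, for which there are at most $KN2^{kN}$ choices;
\item an array over $\B$, of width at most $k+2$ and height at most $k+1$, that respects the local rules of $Y$;
\item $\kappa k$ words of length $kN$ in $\La(\Ho)$, for the starred rows.
\end{itemize}
Cutting the arrays into large squares of fixed size shows that there are at most $2^{k^2(h(Y)+o(1))}$ of them. So the logarithm of the number of patterns is at most $k^2(h(Y)+\kappa Nh(\Ho)+o(1))$. The encodings give the matching lower bound. Divide by $k^2NK$ and use Lemma~\ref{lem:center}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
Each nonempty $X_{H,V}$ is an SFT with rows in $H$, so its entropy is in $[0,h(H)]\cap\Pi_1$. The value $h(H)$ is obtained with $V=\A^\Z$.

Let $h$ be a $\Pi_1$ number with $0\le h<h(H)$. Fix $m,N$ by Lemma~\ref{lem:count}, and then $\B$ with $\log(|\B|-1)\ge Nh(H)$. By Lemma~\ref{lem:layout} with $\varepsilon=1-h/h(H)$, there is a layout with exactly $\kappa=\lfloor Kh/h(H)\rfloor$ stars. Put
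\[
\eta=N\bigl(Kh-\kappa\,h(H)\bigr).
\]
Then $0\le\eta<Nh(H)$, and $\eta$ is $\Pi_1$ because $h(H)$ is computable. Lemma~\ref{lem:alphabet} gives $Y$ with $h(Y)=\eta$, and Lemma~\ref{lem:count} gives $h(X_{H,V})=h$.
\end{proof}

\subsection{Nearest-neighbor constraints}

\begin{corollary}\label{cor:entropy}
Let $H$ be a nonempty nearest-neighbor SFT. If the components of $\G$ are all symmetric, or are all state-split cycles, then every element of $\Ent(H)$ is computable. In every other case, $\Ent(H)=[0,h(H)]\cap\Pi_1$.
\end{corollary}

Computability is due to Friedland~\cite{Friedland} for symmetric constraints, and is \cite[Proposition~6.3]{ES} for state-split cycles. We include a proof that covers both.

\begin{proof}
Outside these two cases, Proposition~\ref{prop:nn} gives $\Delta=\{1\}$ or $\Delta=\{0,1\}$, and Theorem~\ref{th:entropy} applies.

In these two cases, let $X_{H,V}\ne\emptyset$ have entropy $h$. Let $M(\ell,k)$ count the $\ell\times k$ arrays with rows in $\La(\Ho)$ and columns in $\La(V)$. Then $h=\lim_k k^{-2}\log M(k,k)$. The number $a_\ell=\lim_k k^{-1}\log M(\ell,k)$ is the entropy of a one-dimensional SFT of strips, so it is computable uniformly in $\ell$. Cutting squares into strips gives $h\le a_\ell/\ell$.

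Let $\ell$ be a multiple of $p$. Some family of at least $M(\ell+1,k)|\A|^{-2k}$ arrays of size $(\ell+1)\times k$ has a common first column and a common last column. In the symmetric case, its members can be chained freely by reflecting every second one and overlapping their end columns. In the state-split case, they can be concatenated freely once their last column is deleted, because the two ends of each row lie in the same cyclic class. In both cases
\[
\frac{a_{\ell+1}-2\log|\A|}{\ell}\le h\le\frac{a_{\ell+1}}{\ell},
\]
so $h$ is computable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. V. Aho and M. J. Corasick. Efficient string matching: an aid to bibliographic search. \emph{Communications of the ACM} 18 (1975), 333--340.

\bibitem{AES} N. Aubrun, S. J. Esnay and M. Sablik. Domino Problem under horizontal constraints. \emph{STACS 2020}, LIPIcs 154, 26:1--26:15.

\bibitem{Berger} R. Berger. The undecidability of the domino problem. \emph{Memoirs of the American Mathematical Society} 66 (1966).

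\bibitem{BDMMP} M. Bodirsky, V. Dalmau, B. Martin, A. Mottet and M. Pinsker. Distance constraint satisfaction problems. \emph{Information and Computation} 247 (2016). arXiv:1004.3842.

\bibitem{BMM} M. Bodirsky, B. Martin and A. Mottet. Discrete temporal constraint satisfaction problems. \emph{Journal of the ACM} 65 (2018). arXiv:1503.08572.

\bibitem{CHP} N. Carrasco-Vargas, B. Hellouin de Menibus and R. Pallen. Parametrized complexity of relations between multidimensional subshifts. arXiv:2509.24343 (2025).

\bibitem{ES} S. J. Esnay and M. Sablik. Parametrization by horizontal constraints in the study of algorithmic properties of $\Z^2$-subshift of finite type. arXiv:2203.00434 (2022).

\bibitem{Friedland} S. Friedland. On the entropy of $\Z^d$ subshifts of finite type. \emph{Linear Algebra and its Applications} 252 (1997), 199--220.

\bibitem{HM} M. Hochman and T. Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type. \emph{Annals of Mathematics} 171 (2010), 2011--2038.

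\bibitem{LM} D. Lind and B. Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{Robinson} R. M. Robinson. Undecidability and nonperiodicity for tilings of the plane. \emph{Inventiones Mathematicae} 12 (1971), 177--209.

\end{thebibliography}

\end{document}
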